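\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\codim}{{\rm codim}\,}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\title{Prevalence of chirality among hypermaps of a given type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conder, Huc\'\i kov\'a, Nedela and \v Sir\'a\v n asked how prevalent chirality is among the orientably regular maps of a given hyperbolic type. It is shown that almost all those of type $\{m,n\}$ are chiral if $n$ is large and $m$ is odd or large. The same holds for hypermaps of all but finitely many types with periods at least $3$, leaving aside the types $(4,4,n)$. Also, almost all orientably regular trivalent maps are chiral. The proof counts normal subgroups by means of modular representation theory. For the types $\{4,n\}$ and $(4,4,n)$ the underlying estimate is shown to be false.
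\end{abstract}

\section{Introduction}

Singerman's conjecture that chiral maps exist for every hyperbolic type was proved by Conder, Huc\'\i kov\'a, Nedela and \v Sir\'a\v n~\cite{CHNS}. Jones~\cite{Jon} showed that in fact every orientably regular hypermap of non-spherical type has infinitely many chiral covers of its own type. This leaves the question, raised in~\cite{CHNS}, of whether chirality is the rule or the exception: among the orientably regular maps of a given type and of genus at most $g$, does the proportion of reflexible maps tend to $0$? Conder~\cite{Con} has singled out the prevalence of chirality as the most important open question on regular maps.

Chen and Tang~\cite{CT} have shown that chirality is generic when the automorphism group is symmetric or alternating. When all groups are allowed, the published estimates~\cite{Mann, Lub, SPW, BSP, HL} give growth of type $g^{\log g}$, both for reflexible hypermaps and for all of them. One therefore has to compare the constants in the exponents, and the purpose of this paper is to do so for most types. Building a group one layer at a time, and obtaining lower bounds from an elementary abelian layer, are ideas taken from Mann~\cite{Mann} and Lubotzky~\cite{Lub}; see Jaikin-Zapirain~\cite{JZ} for explicit constants in the case of $p$-groups. The main new ingredients are an exact account of the action of involutions in characteristic~$2$, and an inequality for modules over the Klein four-group. The upper bounds use the classification of finite simple groups. Background on cohomology and modular representations can be found in~\cite{Ben, Bro}.

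\section{Chiral and reflexible hypermaps}

Let
\[\Delta^*=\Delta^*(l,m,n)=\langle a,b,c\mid a^2=b^2=c^2=(ab)^l=(bc)^m=(ca)^n=1\rangle,\]
where a period $\infty$ means that the relation is omitted. Let $\Delta=\Delta(l,m,n)$ be its even subgroup, and let $\mu=1-\frac1l-\frac1m-\frac1n>0$. For finite periods, the orientably regular hypermaps of type $(l,m,n)$ and genus $g$ correspond to the torsion-free normal subgroups of index $2(g-1)/\mu$ in $\Delta$. A hypermap is reflexible if its subgroup is normal in $\Delta^*$, and chiral otherwise. Maps of type $\{m,n\}$ are the case $l=2$. Let $\nu_r(g)$ and $\nu_c(g)$ be the numbers of reflexible and of chiral hypermaps of the given type and of genus at most $g$. Logarithms are to base~$2$.

\begin{thm}\label{main}
There is a constant $n_0$ with the following property. Let $(l,m,n)$ be a hyperbolic type, with $l\le m\le n$, satisfying one of these conditions:
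\begin{itemize}
\item[\rm(a)] $l=2$, $n\ge n_0$, and $m$ is odd or $m\ge n_0$;
\item[\rm(b)] $l\ge3$, $(l,m)\ne(4,4)$ and $n\ge57$;
\item[\rm(c)] $\frac1l+\frac1m+\frac1n<\frac12$.
\end{itemize}
Then for some $\eta>0$ and all large $g$ we have
\begin{equation}\label{saving}
\nu_r(g)\le g^{(\mu/2-\eta)\log g},
\end{equation}
whereas each finite orientably regular hypermap of this type has at least $g^{(\mu/2-o(1))\log g}$ chiral covers of the same type and of genus at most $g$. In particular $\nu_r(g)/\nu_c(g)\to0$.
\end{thm}

This rests on two estimates. The first is proved in \S3, and the second in \S\S4--7.

\begin{prop}\label{lower}
A finite orientably regular hypermap of any hyperbolic type has at least $g^{(\mu/2-o(1))\log g}$ orientably regular covers of the same type and of genus at most $g$.
\end{prop}

Let $\gamma(l,m)$ be the least number such that $\Delta^*(l,m,\infty)$ has at most $2^{(\gamma(l,m)+o(1))L^2}$ normal subgroups of index at most $2^L$.

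\begin{prop}\label{upper}
Let each of $l,m\ge3$ be odd or $\infty$. Then
\[{\rm(i)}\ \ \gamma(l,m)\le\max\Bigl\{\frac14\Bigl(1-\frac1l-\frac1m\Bigr),\frac1{4\log3}\Bigr\},\qquad
{\rm(ii)}\ \ \gamma(2,m)<\frac14-\frac1{2m}.\]
\end{prop}

\noindent{\sl Proof of Theorem~\ref{main}.} If $l'\in\{l,\infty\}$ and $m'\in\{m,\infty\}$ then $\Delta^*$ is a quotient of $\Delta^*(l',m',\infty)$. By Proposition~\ref{lower} it is enough to choose $l'$ and $m'$ with $\gamma(l',m')<\mu/2$.

\smallskip\noindent{\bf Case (a).} Since $\gamma(2,\infty)<1/4$, the choice $(2,\infty)$ works for all large $m$. For each of the finitely many remaining odd $m$, the choice $(2,m)$ works for all large $n$.

\smallskip\noindent{\bf Case (b).} Keep the odd periods among $l,m$, and replace the even ones with $\infty$. Then $\frac12(1-\frac1l-\frac1m)$ exceeds the first term in (i) by at least $1/24$, and the second by at least $\frac16-\frac1{4\log3}>\frac1{114}$. Both gaps exceed $1/(2n)$.

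\smallskip\noindent{\bf Case (c).} Here $\gamma(\infty,\infty)\le1/4<\mu/2$. \done

\begin{cor}
If $m\ge3$ is odd, or $m\ge n_0$, then the proportion of chiral maps among the $m$-valent orientably regular maps of genus $2$ to $g$ tends to $1$ as $g\to\infty$.
\end{cor}

\pf The reflexible maps correspond to normal subgroups of index at most $168(g-1)$ in $\Delta^*(2,m,\infty)$. As in case (a), they are outnumbered by the maps of type $\{n,m\}$ for a single large $n$. \done

\noindent{\bf Comments. 1.} This does not settle the question for every type. Small types such as $\{3,7\}$ are not covered, nor are maps with a small even period $m$, and no value for $n_0$ is computed here.

\medskip\noindent{\bf 2.} Some restriction on even periods is needed: \S8 shows that (\ref{saving}) fails for every hyperbolic type $(2,4,n)$ or $(4,4,n)$. Thus, with finitely many possible exceptions, a type with all periods at least $3$ satisfies (\ref{saving}) if and only if it is not of the form $(4,4,n)$.

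\section{Constructing covers}

Call $\|X\|=\log|X|$ the {\sl length\/} of a finite group $X$.

\begin{lem}\label{realise}
Let $\Theta$ be $\Delta$ or $\Delta^*$, with finite periods, and let $\Lambda$ be a normal subgroup of finite index. For each large $t$ there is a normal subgroup $M\le\Lambda$ of $\Theta$, with $\|\Theta/M\|\le5t/\mu$, such that every $t$-generator $\F_2[\Theta/\Lambda]$-module is isomorphic to $M/N$ for some normal subgroup $N$ of $\Theta$.
\end{lem}

\pf After shrinking $\Lambda$, it is the fundamental group of an orientable surface of genus $g$, on which some element of order $3$ in $Q=\Theta/\Lambda$ acts freely. This surface is not hyperelliptic, so no non-identity element of $Q$ acts on $H^1(\Lambda,\Z)$ as $\pm1$.

For odd $q$ put $\Lambda_q=[\Lambda,\Lambda]\Lambda^q$, $M=[\Lambda_q,\Lambda_q]\Lambda_q^2$ and $U=H^1(\Lambda_q,\F_2)$. Then $\|\Theta/M\|\sim(2g-2)q^{2g}$ as $q\to\infty$. The five-term exact sequence identifies $\Hom(M,\F_2)^{\Lambda_q}$ with the kernel of the cup product $S^2U\to\F_2$.

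Over $\overline\F_2$, each non-trivial character $\psi$ of $\Lambda/\Lambda_q$ has an eigenspace $U_\psi$ of dimension $2g-2$. All but $o(q^{2g})$ of the pairs $\{\psi,\psi^{-1}\}$ have trivial stabiliser in $Q$. The corresponding spaces $U_\psi\otimes U_{\psi^{-1}}$ span a free $Q$-submodule of $(S^2U)^\Lambda$, of rank
\[(1+o(1))\,\frac{q^{2g}(2g-2)^2}{2|Q|}\ge\Bigl(\frac\mu4+o(1)\Bigr)\|\Theta/M\|.\]
There is a free submodule of the same rank over $\F_2$, and at most one free summand is lost in passing to the kernel. Take the least $q$ for which this rank exceeds $t$. By duality $M$ maps onto $(\F_2Q)^t$. \done

\noindent{\sl Proof of Proposition~\ref{lower}.} Let $\Lambda\le\Delta$ be the surface group of the hypermap, and fix $d$. For a large prime $q$ there are $d$ irreducible $\F_2\Lambda$-modules, no two conjugate under $\Delta$, on each of which $\Lambda$ acts as a group of order $q$. The induced modules $V_1,\ldots,V_d$ for $\Delta$ are cyclic, and have a common dimension $v\ge d$. By Shapiro's Lemma and the Euler characteristic of $\Lambda$, for $i\ne j$ the groups $\Hom_\Delta(V_i,V_j)$ and $\Ext^2_\Delta(V_i,V_j)$ vanish, while $\dim\Ext^1_\Delta(V_i,V_j)=\mu v^2$.

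Form successive extensions $0\to V_i^r\to X_i\to X_{i-1}\to0$, starting from $X_0=0$. At the $i$-th stage the extension group has dimension $(i-1)\mu v^2r^2$. The submodule $V_i^r$ is determined by $X_i$, and $|{\rm Aut}\,X_{i-1}\times{\rm Aut}\,V_i^r|\le2^{dvr^2}$. Hence there are at least $2^{(\mu/2-O(1/d))x^2}$ non-isomorphic modules $X_d$ of dimension $x=dvr$.

Each has $x/v$ generators, and $\Delta$ acts on all of them through one finite quotient, independent of $r$. Lemma~\ref{realise} turns them into distinct normal subgroups of $\Delta$, contained in $\Lambda$, of index at most $2^{(1+O(1/d))x}$. Now let $r\to\infty$, and then $d\to\infty$. \done

\section{A normal series}

In \S\S4--7, $\Omega=\Delta^*(l,m,\infty)$ is one of the groups in Proposition~\ref{upper}, with $l=2$ allowed. Its even subgroup is $\Gamma$, and $\Pi$ denotes either $\Omega$ or $\Gamma$. Normal subgroups, sections and chief factors are those of $\Omega$. Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer, put $k=\varepsilon^{-3}$, and let $L$ be large in terms of $\varepsilon$. Constants implied by $O$ depend only on $\Omega$, while those implied by $O_\varepsilon$ may also depend on $\varepsilon$.

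Modules are finite-dimensional over some $\F_p$, and $U,V,W,X,Y$ have dimensions $u,v,w,x,y$. Write $\hom=\dim\Hom$, and let $\rk Y$ be the minimal number of generators of an abelian group $Y$. The {\sl degree\/} $e$ of an irreducible $\Omega$-module $V$ is its dimension over its endomorphism field, so that
\begin{equation}\label{degree}
\hom_\Pi(V,U)\le2u/e\quad\hbox{for all $U$.}
\end{equation}
For a $p$-group $P$ acted on by $\Omega$, let $\theta(P)$ be the maximum of $\hom_\Omega(P,Y)/y$ over irreducible $Y$. Then $\hom_\Pi(P,Y)\le2\theta(P)y$ for all modules $Y$.

Let $\Lambda_0\le\Gamma$ be the intersection of the kernels of all actions of $\Omega$ on groups of order at most $2^k$. An irreducible $\F_p\Omega$-module is {\sl small\/} if $p\le2^k$ and $\Lambda_0$ acts trivially, and {\sl large\/} otherwise. A $p$-group acted on by $\Omega$ is {\sl shallow\/} if it has an invariant normal series with at most $k$ factors, each a direct sum of small modules. Choose a normal subgroup $\Lambda\le\Lambda_0$ of finite index with the following two properties.
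\begin{itemize}
\item[(A)] $\Lambda$ acts trivially on every $\Lambda_0$-group having a normal series of at most $2k$ factors, each elementary abelian of exponent at most $2^k$ and centralised by $\Lambda_0$.
\item[(B)] On each irreducible $\overline\F_2\Omega$-module of dimension at most $k^3$, the group $\Lambda$ acts as a central product of an abelian group of odd order and quasisimple groups of Lie type over fields $\F_{2^r}$ with $r\ge k^5$.
\end{itemize}
In (A), $\Lambda_0$ acts as a nilpotent group of bounded class and exponent, and hence of bounded order. For (B), use the theorem of Larsen and Pink~\cite[Theorem 0.2]{LP}: a finite linear group of bounded degree in characteristic $2$ has normal subgroups $G_1\ge G_2\ge G_3$, with $G_1$ of bounded index, $G_1/G_2$ a product of simple groups of Lie type in characteristic $2$, $G_2/G_3$ abelian of odd order, and $G_3$ a $2$-group. Here $G_3=1$, and a subgroup of bounded index centralises both $G_2$ and the simple factors over small fields.

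By (A), a shallow section of $\Lambda$ is centralised by $\Lambda$, and so is abelian. Every chief factor of $\Lambda$ which is not small has length greater than $k$.

For a normal subgroup $A\le\Lambda$ and a finite abelian $p$-group $Y$ acted on by $\Pi$, let $F(A,Y)=\Hom_\Pi(A,Y)$. Note that $F(A,Y)=F(A,Y^A)$. Suppose that $W=B/A$ is a finite section of $\Lambda$ and that $B$ centralises $Y$. Pushing out along $\phi\in F(A,Y)$ gives a central extension $K$ of $W$ by $Y$, with an action of $\Pi$, in which
\begin{equation}\label{inner}
\hbox{each element of $B$ acts on $K$ as conjugation by its image.}
\end{equation}
The classes of the extensions which arise form a group $E(W,Y)$ under Baer sum, and there is an exact sequence
\begin{equation}\label{exact}
0\to\Hom_\Pi(W,Y)\to F(B,Y)\to F(A,Y)\to E(W,Y)\to0.
\end{equation}

\begin{lem}\label{crude}
{\rm(i)} If $W$ is an abelian chief $p$-factor then $\|E(W,Y)\|=O(\|W\|\,\rk Y)$.

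{\rm(ii)} If $p\nmid|W|$ then $E(W,Y)=0$. If $W$ is a non-abelian chief factor then $E(W,Y)$ embeds in $\Hom_\Pi(H_2(W,\Z),Y)$, and has length $O(\|Y\|)$.

{\rm(iii)} Let $W$ be as in {\rm(ii)}, but now let $Y$ be an $\F_p\Omega$-module with $Y^A=Y$ and $Y^B=0$. Suppose that $\Lambda$ centralises $Y/V$ for some irreducible submodule $V$. Then $\dim F(A,Y)=O(y)$.
\end{lem}

\pf In (i), the underlying group extension is determined by its commutator and power maps. These are equivariant, so they are determined by the values obtained from at most two module generators of $W$. The action of each generator of $\Pi$ is then determined up to $\Hom(W,Y)$.

Part (ii) is standard, since Schur multipliers of simple groups have rank at most $2$.

In (iii), the five-term and Hochschild--Serre sequences give
\[\dim F(A,Y)\le3y+3\dim H^1(W,Y)+\dim H^2(W,Y)^\Pi.\]
For a simple group $S$ we have $\dim H^1(S,U)\le2u$, and $\dim H^2(S,U)\le17.5\,u$ by~\cite[Theorem B]{GKKL}. The K\"unneth formula now bounds the contribution of $V$, and that of $Y/V$ is bounded as in (ii). \done

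Normal subgroups will be counted by descending from $\Lambda$ in steps $M>M'$, where $|\Omega:M'|\le2^L$. The {\sl cost\/} of a step is the logarithm of the number of choices for $M'$, given $M$. Put $Y=M/M'$. There are three basic estimates.
\begin{itemize}
\item[(C1)] A non-abelian chief factor $Y=S^r$ costs $O(\|Y\|\log L)$. Indeed, $M'$ is determined by the action of $\Omega$ on $Y$, and $|{\rm Aut}\,Y|\le|S|^{2r}r!$.
\item[(C2)] Choosing the isomorphism type of $Y$ costs at most $L$ if $Y$ is a large irreducible module for $\Omega/M$ in a given characteristic. It costs $O(\|Y\|\,\rk Y)$ if $Y$ is shallow.
\item[(C3)] In either of these cases the remaining cost is at most $\|F(M,Y)\|$, which is $O(L\,\rk Y+\varepsilon L\|Y\|)$.
\end{itemize}
For (C3), apply Lemma~\ref{crude} along a chief series of $\Lambda/M$, starting at the first term which centralises $Y$. If that term is $\Lambda$, use $\|F(\Lambda,Y)\|=O_\varepsilon(\|Y\|)$.

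\medskip

The map $N\mapsto N\cap\Lambda$ multiplies indices by $O_\varepsilon(1)$, and is at most $2^{O_\varepsilon(L)}$-to-one. So it is enough to count normal subgroups $N\le\Lambda$ with $G=\Omega/N$ of order at most $2^L$. Given such an $N$, define three normal subgroups between $N$ and $\Lambda$:
\begin{itemize}
\item $\Lambda_1$ is the smallest such that $\Lambda/\Lambda_1$ has no abelian chief factor of even order;
\item $\Lambda_2$ is the centraliser in $\Lambda$ of all irreducible $\F_2G$-modules of degree at most $k^3$;
\item $\Lambda_3$ is the intersection of the kernels of all $\Lambda$-homomorphisms from $\Lambda_2/N$ to irreducible $\F_2G$-modules of degree at most $k$.
\end{itemize}
By (B) we have $\Lambda_1\le\Lambda_2$. Put $H=\Lambda_1/(\Lambda_1\cap\Lambda_3)$, a semisimple $\F_2\Lambda$-module.

The simple factors of $\Lambda/\Lambda_2$ have Schur multipliers of odd order. Hence Lemma~\ref{crude} gives $\hom_\Omega(\Lambda_2,Y)=O_\varepsilon(y)$ for every irreducible $\F_2\Omega$-module $Y$, and so for every $\F_2\Omega$-module. Applying this to modules induced from $\Lambda$ shows that the $\Lambda$-constituents of $H$ have multiplicities $O_\varepsilon(1)$. Thus $\theta(H)=O_\varepsilon(1)$.

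Write $H=\bigoplus H_\lambda$, where each $H_\lambda$ is the sum of an $\Omega$-orbit of $\Lambda$-isotypic components. The $\Omega$-fixed points in the centre of the image of $\F_2\Lambda$ in ${\rm End}\,H_\lambda$ form a field $\F^\lambda$. This field acts on every $\Omega$-quotient of $H_\lambda$, and $H_\lambda$ has dimension $O_\varepsilon(1)$ over it. Since $\Lambda$ has only finitely many modules of each order, there are $o(L)$ summands $H_\lambda$, and those with $\F^\lambda=\F_2$ have total dimension $O_\varepsilon(1)$.

Now construct a normal series from $\Lambda$ down to $N$. The {\sl $p$-run\/} from a term $A$ is obtained by replacing $A$ with the intersection of the kernels of all $\Omega$-homomorphisms from $A/N$ to small $\F_p$-modules, and repeating until nothing changes. The successive quotients are its {\sl layers}. To {\sl clear\/} is to carry out the runs for the various primes in turn. By Lemma~\ref{crude}(ii), the run for one prime creates no new homomorphisms for another.

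Start at $\Lambda$ and clear. Then alternately descend by one chief factor and clear, until $\Lambda_1$ is reached; during this stage use only odd primes, and only chief factors of $\Lambda/\Lambda_1$. At $\Lambda_1$ descend by $H$, and clear. Then again alternately descend by one chief factor and clear, until $N$ is reached. After descending by an abelian $p$-group, always clear $p$ first. None of the single chief factors used here is small, so there are at most $L/k$ of them.

Cut each run into pieces of at most $k$ layers. Place the cuts in a residue class mod~$(k)$ for which the top layers of the pieces, other than the first piece, make up at most $1/k$ of the length of the run. Join $H$, and each of the single abelian chief factors, to the first piece (possibly empty) of the run which follows it. The resulting $p$-groups $P$ are the {\sl blocks}. A block has a shallow central {\sl tail\/} $X$ and a {\sl head\/} $V=P/X$, which is a large irreducible module, or $H$, or trivial.

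The Frattini subgroup $\Phi$ of a block $P$ lies in $X$. Refine $P$ into its {\sl active sections}
\[V,\qquad X/\Phi,\qquad p^i\Phi/p^{i+1}\Phi\quad(0\le i<1/\varepsilon)\]
and its {\sl residue\/} $p^{1/\varepsilon}\Phi$, which has rank at most $\varepsilon\|P\|$. If $M$ is normal, with $N\le M\le\Lambda$, then multiplying all terms by $M$ gives a series for $\Lambda/M$. Its blocks and sections are quotients of the original ones, and keep their names.

\begin{lem}\label{blocks}
{\rm(i)} For each $p$, the sum of $\theta(P)$ over the $p$-blocks is $O(L/k)$.

{\rm(ii)} Let $V=B/A$ be a head of characteristic $2$ and degree at most $k$, other than $H$, in the series for $\Lambda/M$. Then any central extension $K$ of $V$ by a group $Z$ centralised by $\Lambda$, satisfying {\rm(\ref{inner})}, is abelian.
\end{lem}

\pf (i) If $P$ starts at a cut, then $\theta(P)$ is at most the length of its top layer. If its head is irreducible then $\theta(P)\le1$, because of the previous clearing. If it is the first piece of a run after a non-abelian factor then $\theta(P)=O(1)$ by Lemma~\ref{crude}(ii). The same lemma gives $\theta(P)=O(L/k)+O_\varepsilon(1)$ for the block starting at $\Lambda_1$, and for the first blocks of the initial clearing.

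(ii) $\Lambda_2$ acts on $K$ through a $\Lambda$-homomorphism $\Lambda_2/N\to\Hom(V,Z)$, and the target is a sum of copies of $V^*$. So $\Lambda_3M$, which contains $B$, acts trivially. \done

\section{Homomorphisms to a module}

Fix $M$ as above, and an irreducible or shallow $\F_pG$-module $Y$. Let $\mathcal I$ be a set of at most three involutions of $\Pi$, empty if $p$ is odd. For each $h\in\mathcal I$ choose a decomposition $Y=Y_h^f\oplus Y_h^0\oplus Y_h^1$, where $Y_h^f$ is a free $\langle h\rangle$-module and $h$ acts trivially on the other two summands. Write $[h,g]=hgh^{-1}g^{-1}$.

Let $F^\circ(M,Y)$ consist of those $\phi\in F(M,Y)$ such that $\phi([h,g])$ has zero $Y_h^1$-component whenever $h\in\mathcal I$, the element $g\in\Lambda_1M$ centralises $Y$, and $[h,g]\in M$. For $A\ge M$ let $F^\circ(A,Y)$ be its inverse image under restriction.

For a section $W=B/A$ of the series for $\Lambda_1M/M$, let $Z_h(W)$ be the image of $\{g\in B\mid[h,g]\in M\}$. If $W$ is an active $2$-section, let $B_h(W)$ be the span of the images of those $[h,g]$, for $g\in\Lambda_1M$, which lie in $B$. Both lie in $W^h$. Let $Z^\circ$ be the space of cocycles $\sigma\in Z^1(\Pi,\Hom(W,Y))$ such that, for each $h\in\mathcal I$, the $Y_h^0$-component of $\sigma_h$ vanishes on $B_h(W)$ and its $Y_h^1$-component vanishes on $W^h$. For an active $p$-section $W$ put
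\[e(W,Y)=\dim Z^\circ-wy+\sum_{h\in\mathcal I}\dim Y_h^1\cdot\dim\bigl(W^h/Z_h(W)\bigr).\]
Since $Z^\circ$ contains the coboundaries, $e(W,Y)\ge-\hom_\Pi(W,Y)$.

\begin{lem}\label{fine}
Summing over the active $p$-sections $W$ of $\Lambda/M$, we have
\[\dim F^\circ(M,Y)\le\sum_We(W,Y)+O(\varepsilon Ly).\]
In the exceptional case $p=l=2$, $\Pi=\Omega$, one must add $O(\|X_H\|y)$, where $X_H$ is the tail of $H$.
\end{lem}

\pf Let $A$ be the first term which centralises $Y$. Then $\dim F(A,Y)=O_\varepsilon(y)$, by Lemma~\ref{crude}(iii) if $A\ne\Lambda$. If there are sections above $A$ then $Y$ is large, so $\hom_\Pi(W,Y)$ vanishes for each of them except the heads, and together they contribute at least $-O(\varepsilon Ly)$ to the sum. Below $A$ we apply (\ref{exact}) to each section in turn. By Lemma~\ref{crude}(ii) only the $p$-blocks matter. Apart from the block with head $H$, the aim is to pass to a subspace of $E(W,Y)$ on which the extension $K$ is linear, the codimensions adding up to $O(\varepsilon Ly)$.

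\smallskip\noindent{\bf Step 1: tails.} If $W$ lies in a tail then $K$ is abelian. This follows from (A) if $Y$ is shallow, and from $Y^{\Lambda_0}=0$ if $Y$ is large. A residue $W$ therefore contributes $O(y\,\rk W)$, which is acceptable.

For an active $W$ we bound the dimension of the space of $p$-th power maps $W\to Y$ which occur. These vanish if $Y$ is large, so let $Y$ be shallow. Push out the whole of the block from its top down to $W$, obtaining a group $\tilde P$. By (A) the inverse image of the tail is central in $\tilde P$, so commutators in $\tilde P$ have order dividing $p$. If $W=p^i\Phi/p^{i+1}\Phi$, it follows that the power map factors through a section of the abelianisation of $P$ which is also a quotient of $P$. So these maps lie in a space of dimension at most $2\theta(P)y$.

If $W=X/\Phi$, the power map extends to a homomorphism on $P$ provided that $p$ is odd or $\tilde P$ is abelian. Let $p=2$, and let the head $V$ be irreducible. If $V$ has degree at most $k$ then $\tilde P$ is abelian by Lemma~\ref{blocks}(ii). Otherwise, by (\ref{degree}), its commutator map lies in a space of dimension $\hom_\Pi(V\otimes V,Y)=O(vy/k)$. The section $X_H/\Phi$ is left to Step~4.

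\smallskip\noindent{\bf Step 2: irreducible heads.} For $W=V$, the equivariant homomorphisms $V\to Y$ form a space of dimension at most $2y$. If $p$ is odd we may therefore assume that $K$ has exponent $p$. The Baer correspondence makes $K$ into an extension of modules. If this splits then $B$ acts trivially, so $K$ is abelian by (\ref{inner}), and splits. Thus these classes embed in $\Ext^1_{\F_p\Pi}(V,Y)$.

If $p=2$ it is enough to show that the commutator maps lie in a space of dimension $O(vy/k)$. By (\ref{degree}) and Lemma~\ref{blocks}(ii) we may assume that $V$ has degree at most $k$ and that $Y$ is large. If some commutator map is non-zero then $Y$ has degree at most $k^3$. In that case $\Lambda_2$ acts on $K$ through a $\Lambda$-homomorphism to
\[\Hom(V,Y)\otimes\overline\F_2=\bigoplus_{i,j}V_i^*\otimes Y_j,\]
where the $V_i$ and the $Y_j$ are the Galois conjugate absolutely irreducible summands. If $V_i^*\otimes Y_j$ is semisimple for $\Lambda$, then that component vanishes on $B$. Otherwise we could project it onto a constituent of $V$, contradicting $B\le\Lambda_3M$.

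By (B) and Steinberg's tensor product theorem~\cite{Ste}, each $\Lambda$-constituent of $V_i$ or $Y_j$ is a linear character times a tensor product of Frobenius twists of restricted modules for the quasisimple factors. For a factor over $\F_{2^r}$ the twists are indexed by positions in $\Z/r$. At most $k$ positions are occupied in $V_i$, and at most $k^3$ in $Y_j$, and Galois conjugation shifts them cyclically. If no position is occupied in both, the theorem shows that $V_i^*\otimes Y_j$ is semisimple. As $r\ge k^5$, this fails for a proportion at most $1/k$ of the pairs $(i,j)$. By (\ref{inner}), a commutator map is an equivariant map from $V$ into the sum of these exceptional components, and (\ref{degree}) gives the bound.

\smallskip\noindent{\bf Step 3: linear classes.} Suppose that $p=2$, that $\phi\in F^\circ(A,Y)$, and that $K$ is elementary abelian, with cocycle $\sigma$. For an element of $W^h$ with lift $\tilde w$, the value of $\sigma_h$ is $(h-1)\tilde w$ modulo $(h-1)Y$. So the $Y_h^1$-component of $\sigma_h$ vanishes on $Z_h(W)$. Also $h$ inverts $[h,g]$, and hence fixes its image in $K$, so the $Y_h^0$-component vanishes on $B_h(W)$. These classes form a space of dimension at most $e(W,Y)+\hom_\Pi(W,Y)$. For odd $p$ that number is just $\dim\Ext^1_{\F_p\Pi}(W,Y)$. In either case the term $\hom_\Pi(W,Y)$ cancels in (\ref{exact}).

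\smallskip\noindent{\bf Step 4: the section below $H$.} Let $p=2$ and $B=\Lambda_1M$, and write $H=B/A'$ and $X=X_H/\Phi=A'/A$. If $Y$ is large then the squaring maps $X\to Y$ vanish, and in the exceptional case they are covered by the extra error term. In these cases Step~3 applies to $X$, and we put $\tilde Y=Y$ and $F'=F^\circ(A',Y)$.

In the remaining case $Y$ lifts to a free $\Z/4$-module $\tilde Y$ with an action of $\Pi$, in which each $h\in\mathcal I$ permutes a basis of a lift of $Y_h^f$, and acts as $-1$ and $+1$ on lifts of $Y_h^0$ and $Y_h^1$. (We shall only use the sets $\mathcal I$ of \S6 here, and the lemma is asserted in this case for those sets.) For free products one lifts the factors separately. For a dihedral group $D'=\langle b,z\rangle$ with $z$ of odd order, a lift of $b$ extends to $D'$. Indeed, for every $\F_2D'$-module $U$, restriction to $\langle b\rangle$ is injective on $H^2$, and
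\begin{equation}\label{dihedral}
Z^1(D',U)\to Z^1(\langle b\rangle,U)\hbox{ is onto, with kernel of dimension }\tfrac12(u-\dim U^z).
\end{equation}
Both facts follow from the decomposition of $U$ as the sum of $U^z$ and a projective module.

Regard $\tilde Y$ as an extension of $Y$ by $Y$. Let $\phi\in F^\circ(A,Y)$ give the abelian extension $K$ of $X$, with squaring map $q:X\to Y$. Then $K-q^*\tilde Y$ is elementary abelian, and satisfies both conditions of Step~3. For the second condition, note that on $B_h(X)$ the operator $h-1$ gives the $Y_h^0$-component of $q$ in both $K$ and $q^*\tilde Y$. If $K-q^*\tilde Y=0$ then $\phi$ extends to a $\Pi$-homomorphism $A'\to\tilde Y$, in exactly $|\Hom_\Pi(X,Y)|$ ways. If $F'$ is the group of all these extensions, we obtain
\[\dim F^\circ(A,Y)\le e(X,Y)+\|F'\|.\]

\noindent{\bf Step 5: the head $H$.} It remains to show that $\|F'\|\le e(H,Y)+O(\varepsilon Ly)$. Each element of $F'$ gives a central extension $K$ of $H$ by $\tilde Y$ satisfying (\ref{inner}), with $K/Y$ elementary abelian. The kernel of this assignment has length at most $\|F(B,\tilde Y)\|=O(\varepsilon Ly)$.

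The group ${\mathbb T}=\prod(\F^\lambda)^\times$ has odd order, and acts on $H$ commuting with $\Pi$. Choose a ${\mathbb T}$-invariant complement $C_h$ to $(h-1)H$ in $H^h$. Taking the component of $[h,\tilde w]$ in the lift of $Y_h^1$ defines a homomorphism $C_h\to Y_h^1$, which for our extensions vanishes on $C_h\cap Z_h(H)$. At the price of the last term in $e(H,Y)$, we may assume that it is zero for each $h$.

Let $\mathcal E$ be the group of all classes of $\Pi$-equivariant central extensions of $H$ by $\tilde Y$ with $K/Y$ elementary abelian and with these homomorphisms zero, whether or not they satisfy (\ref{inner}). Let $\mathcal E_0$ be the subgroup of abelian extensions. If $\tilde Y\ne Y$, such an extension is induced from its $2$-torsion subgroup, which is a linear extension of $H$ by $Y$. If $\tilde Y=Y$, the linear extensions have index at most $|\Hom_\Pi(H,Y)|$ in $\mathcal E_0$. Since $B_h(H)=(h-1)H$, the condition on $B_h(H)$ holds automatically. So in both cases
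\[\|\mathcal E_0\|\le\dim Z^\circ-y\dim H+O_\varepsilon(y).\]

The action of $B$ gives a ${\mathbb T}$-homomorphism $\rho:\mathcal E\to\Hom(B,\Hom(H,Y))$. Put $I=\rho(\mathcal E_0)$. The abelian extensions satisfying (\ref{inner}) lie in $\ker\rho$. So it is enough to show that the commutator maps $\beta$ of the extensions in $\mathcal E$ satisfying (\ref{inner}) span a space of dimension at most $\dim I+o(L)y$. Identify $\mathcal E/\mathcal E_0$ with a space of alternating maps $\beta$. Then $\rho$ induces a ${\mathbb T}$-map $\bar\rho$ on this space, with values taken modulo $I$, and (\ref{inner}) implies that $\bar\rho(\beta)\equiv\beta$ mod~$(I)$.

Extend scalars to $\overline\F_2$. Then $H_\lambda$ splits into weight spaces $H_{\lambda,i}$ of dimension $O_\varepsilon(1)$, on which $t\in\F^\lambda$ acts as $t^{2^i}$; here $i$ runs cyclically from $1$ to the degree of $\F^\lambda$. By passing to a subspace of codimension $o(L)y$ we may assume two things: $\beta(H_\lambda,H)=0$ whenever $\F^\lambda=\F_2$, and $\beta$ vanishes on $H_{\lambda,i}\times H_{\lambda,i}$ for the last index $i$ of each $\lambda$.

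Order the pairs $(\lambda,i)$ lexicographically, and filter our space by the first non-zero row $\beta(\,\cdot\,,H_{\lambda,i})$. By uniqueness of binary expansions, the only component of $\beta$ having the weight of $\Hom(H_{\lambda,i},Y)$ is its restriction to $H_{\lambda,i-1}\times H_{\lambda,i-1}$. This is zero if all the earlier rows are zero. The component of $\bar\rho(\beta)$ of that weight then vanishes, so the row lies in the corresponding weight space of $I$. Adding the dimensions of these weight spaces gives the required bound. \done

\section{Counting normal subgroups}

For $N$ as in \S4, let $T$ be the direct sum of its active $2$-sections, and let $s=\dim T$. Let $s'$ and $s''$ be the total lengths of the sections of odd order and of the non-abelian sections. Let $v_2$ denote $2$-adic valuation. For an involution $h$ put
\[R(M)=v_2|\Lambda_1M/M:C_{\Lambda_1M/M}(h)|-\sum v_2|W:W^h|,\]
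where the sum is over those sections $W$ of $\Lambda_1M/M$ which are not active $2$-sections.

\begin{lem}\label{rank}
{\rm(i)} Let $d=0.3s''+\varepsilon L$. Summing over the active $2$-sections of $\Lambda/M$, we have
\[\sum\codim Z_h(W)\le R(M)\le\sum\dim B_h(W)+d.\]

{\rm(ii)} Suppose that $N\le M'<M$ and that $Y=M/M'$ belongs to an active $2$-section. Let $\varphi$ be the rank of $h-1$ on $Y$. Let $r$ be the dimension of the subspace of $Y^h/(h-1)Y$ formed by the elements $[h,g]\in M$, where $g\in\Lambda_1M$ centralises $Y$. Then $R(M')\ge R(M)+\varphi+r$.
\end{lem}

\pf For a section $W=B/A$, the centraliser of $h$ in $\Lambda_1M/B$ permutes the $W$-classes in the coset $Wh$. Let $o(W)$ be the length of the orbit containing the class of $h$. Then
\[|\Lambda_1M/M:C_{\Lambda_1M/M}(h)|=\prod_W|W:Z_h(W)|=\prod_W|W:W^h|\,o(W).\]
The first product gives the left-hand inequality. The second gives (ii), because the normal subgroup centralising $Y$ has an orbit of length $2^r$.

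For an active $2$-section we have $|W:W^h|\,o(W)\le|B_h(W)|$. So it remains to show that $v_2(o(W))$, summed over the other sections, is at most $d$. If $|W|$ is odd then $o(W)=1$, and for a residue $o(W)\le|H^1(\langle h\rangle,W)|\le2^{\rk W}$.

If $W=S^j$ is non-abelian then $o(W)$ divides $|{\rm Out}\,W|$, so that $v_2(o(W))\le j(1+v_2|{\rm Out}\,S|)$. The known orders of outer automorphism groups~\cite{Atlas} show that this is at most $0.3\|W\|$, unless $S$ is $A_5$ or $A_6$. For these two groups each coset of $S$ in ${\rm Aut}\,S$ contains at most two $S$-classes of elements with square $1$, so $o(W)\le2^j\le|W|^{0.3}$. \done

Now fix the following data for the prime $2$.
\begin{itemize}
\item If $l=2$, take $\Pi=\Gamma$ and ${\mathcal I}=\{ab\}$. Put $\chi=\frac12-\frac1m$, $\kappa=1/(8\log3)$, $\alpha=0$ and $\alpha'=1$.
\item If $l\ge3$, take $\Pi=\Omega$, and let $\mathcal I$ consist of $b$, together with $a$ if $l=\infty$ and $c$ if $m=\infty$. Put $\chi=\frac12(1-\frac1l-\frac1m)$, $\kappa=1/(4\log3)$, $\alpha=(1-|{\mathcal I}|)/2$ and $\alpha'=\frac12$.
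\end{itemize}
Let $z$ range over those of $ab$ and $bc$ which have finite odd order $|z|$. In each case
\[\chi=\tfrac12|{\mathcal I}|+\alpha-\alpha'\sum_z|z|^{-1}\qquad\hbox{and}\qquad|{\mathcal I}|\le6\chi.\]

\begin{prop}\label{count}
The logarithm of the number of $N$ with given values of $s$, $s'$, $s''$ and $\hom_z(T,T)$ is at most
\[\frac\chi2(s+0.9s'')^2+\kappa s'^2-\frac{\alpha'}2\sum_z\Bigl(\hom_z(T,T)-\frac{s^2}{|z|}\Bigr)+O(\varepsilon L^2).\]
Among those $N$ whose residues have total length at most $f$, the same bound, increased by $O(fL)$, holds for the pairs consisting of $N$ and a chief series of $\Lambda/N$.
\end{prop}

\pf Refine the series of \S4 to a series $\Lambda=M_0>M_1>\cdots$ whose factors $Y_j=M_j/M_{j+1}$ are residues or chief factors. For the second assertion use the given chief series instead. Each factor belongs to one section of the original series, namely the one which grows in passing from $\Lambda/M_j$ to $\Lambda/M_{j+1}$.

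Record the kind, prime, length and rank of each factor, and the ranks and eigenvalue multiplicities used below. There are $2^{O(L\log L)}$ such records, so we may fix one and add up the costs. By (C1)--(C3), the non-abelian factors, the residues and the choices of isomorphism types cost $O(\varepsilon L^2+fL)$ in all, where $f=0$ for the first assertion. It remains to count homomorphisms $M_j\to Y_j$ for the active factors.

For odd $p$ apply Lemma~\ref{fine} to $\Omega$. Dropping the relations of odd exponent can only enlarge the spaces of cocycles. So $e(W,Y)$ is at most
\[wy-\hom_{\langle a,b\rangle}(W,Y)-\hom_c(W,Y)\quad\hbox{or}\quad2wy-\sum_{h=a,b,c}\hom_h(W,Y),\]
as $l=2$ or $l\ge3$. This expression is symmetric and bilinear in the composition factors. On the diagonal it is at most $y^2/4$ or $y^2/2$ respectively, and it is at least $-y$ for irreducible $Y$. Summing over pairs of steps, and over $p$, gives a cost of at most $\kappa s'^2+O(\varepsilon L^2)$.

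Now let $Y=Y_j$ be an active $2$-factor, and let $s_j$ be the total dimension of the earlier ones. Fix $h\in\mathcal I$ and put $R_j=R(M_j)$. For the second assertion, add to $R_j$ the length of the earlier factors belonging to residues, and add $f$ to $d$. Such a factor lowers $R(M)$ by at most its length, so $R_j$ is non-decreasing. Lemma~\ref{rank} continues to hold for $R_j$.

The value $\sigma_h$ of a cocycle lies in $\Hom_h(W,Y)$. Counting its three components, and using (\ref{dihedral}) for the other generators, gives
\begin{equation}\label{terms}
e(W,Y)\le\sum_{h\in\mathcal I}e_h(W)+\alpha wy-\alpha'\sum_z\hom_z(W,Y),
\end{equation}
where
\[e_h(W)=\varphi w+\dim Y_h^1\cdot\codim Z_h(W)+\dim Y_h^0\cdot\codim B_h(W).\]

Let $\Psi_j$ be the maximum of $t(s_j+d-t)$ for $0\le t\le R_j$, attained at $t=\min\{R_j,(s_j+d)/2\}$, and put $\tau=y-2\varphi$.
\begin{itemize}
\item If $t=R_j$, choose the $r$-dimensional subspace of Lemma~\ref{rank}(ii), at a cost of at most $r(\tau-r)+2$, and take $Y_h^0$ to represent it.
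\item If $t<R_j$, take $Y_h^1=0$, and put $r=0$ in what follows.
\end{itemize}
With these choices the quotient map $M_j\to Y$ lies in $F^\circ(M_j,Y)$. By Lemma~\ref{rank}(i), in both cases the cost of the choice together with $\sum_We_h(W)$ is at most
\[\varphi(s_j+d)+(\tau-r)t+r(s_j+d-t)+r(\tau-r)+2.\]
With $t'=t+\varphi+r$, this equals
\[t'(s_j+y+d-t')-\Psi_j-\varphi(y-\varphi)+2.\]
Since $t'\le R_{j+1}$, it is at most $\Psi_{j+1}-\Psi_j-\varphi(y-\varphi)+2$. The final value of $\Psi_j$ is at most $(s+d)^2/4$. So the active $2$-factors cost at most
\[\frac{|{\mathcal I}|}4(s+d)^2+\frac\alpha2s^2-\frac{\alpha'}2\sum_z\hom_z(T,T)-\frac12\sum_jQ(Y_j)+O(\varepsilon L^2),\]
where
\[Q(Y)=\sum_{h\in\mathcal I}2\varphi_h(y-\varphi_h)+\alpha y^2-\alpha'\sum_z\hom_z(Y,Y).\]
Here $2\varphi_h(y-\varphi_h)$ is the rank of $h-1$ on ${\rm End}\,Y$. Counting the coboundaries in ${\rm End}\,Y$ as in (\ref{terms}) therefore gives $Q(Y)\ge-\hom_\Pi(Y,Y)\ge-2y$. Finally $|{\mathcal I}|\le6\chi$ gives
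\[\frac\chi2s^2+\frac{|{\mathcal I}|}4(2sd+d^2)\le\frac\chi2(s+3d)^2,\]
and the bound follows. \done

Since $s+s'+s''\le L$ and $\hom_z(T,T)\ge s^2/|z|$, letting $\varepsilon\to0$ proves Proposition~\ref{upper}(i). It also gives $\gamma(2,m)\le\chi/2$, and this inequality must now be made strict.

\section{The case of maps}

Let $l=2$ and $D=\langle a,b\rangle\cong C_2\times C_2$. For $\F_2D$-modules $X$ and $Y$ put
\[\omega(X)=4\hom_D(X,\F_2)-x,\qquad\xi(X,Y)=4\dim Z^1(D,\Hom(X,Y))-3xy.\]
For an involution $h$, let $\varphi_h(X)$ be the rank of $h-1$ on $X$, and let $\tau_h(X)=x-2\varphi_h(X)$. Let $\varphi_{\min}(X)$ be the least value of $\varphi_h(X)$ for the three involutions $h\in D$.

\begin{lem}\label{klein}
We have $\omega(X)\ge0$ and $\xi(X,Y)\le\omega(X)\omega(Y^*)$. If $\omega(X)\le x$ and $\omega(Y^*)\le y$, then $\varphi_{\min}(X)\,y=O(xy-\xi(X,Y))$.
\end{lem}

\pf Over $\overline\F_2$ the indecomposable $D$-modules are as follows~\cite[\S4.3]{Ben}, \cite{Conl}.
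\begin{itemize}
\item The free module of rank $1$. It contributes nothing to $\omega$ or $\xi$.
\item The syzygies $U_j$ of the trivial module, for $j\in\Z$. These have dimension $2|j|+1$, and $U_j^*=U_{-j}$. Here $\omega(U_j)=2j+3$ for $j\ge-1$, and $\omega(U_j)=2|j|-1$ for $j\le-1$.
\item The self-dual modules $V_{i,\lambda}$ of dimension $2i$, for $\lambda\in{\mathbb P}^1(\overline\F_2)$. Here $\omega=2i$.
\end{itemize}
Modulo free summands, $U_i\otimes U_j\cong U_{i+j}$ and $U_j\otimes V_{i,\lambda}\cong V_{i,\lambda}$. Also $V_{i,\lambda}\otimes V_{i',\lambda'}$ is a sum of free modules and modules $V_{\cdot,\lambda}$, and is free if $\lambda\ne\lambda'$. The quantity $4\dim Z^1(D,U)-3u$ equals $2i$ for $U=V_{i,\lambda}$. For $U=U_{-j}$ it equals $2j+5$ if $j\ge-1$, and $2|j|-3$ if $j\le-2$. Hence
\[\xi(U_i,U_j^*)\le\omega(U_i)+\omega(U_j)-1,\quad\xi(U_j,V_{i,\lambda})=\xi(V_{i,\lambda},U_j)=2i,\quad\xi(V_{i,\lambda},V_{i',\lambda'})\le4ii'.\]
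The first assertion follows by additivity.

For the second, let $J=xy-\xi(X,Y)$. Write $\omega(X)=x_-+x_++x_e$, the three terms coming from the summands $U_{-1}$, from the other $U_j$, and from the sum $X_e$ of the summands $V_{i,\lambda}$. Do the same for $Y^*$. Then $(x-\omega(X))y$ and $x(y-\omega(Y^*))$ are at most $J$, and the inequalities above give
\[J\ge\tfrac49x_+(y_++y_e),\qquad J\ge x_ey_e-\xi(X_e,Y_e).\]
Since $y_-\le y/3$, we get $x_+y=O(J)$. Since $x-\omega(X)\ge2x_--x_+$, we then get $(x-x_e)y=O(J)$, and by symmetry $x(y-y_e)=O(J)$. Thus $xy-\xi(X_e,Y_e)=O(J)$.

Now $\xi(X_e,Y_e)=\sum_\lambda\xi(X_\lambda,Y_\lambda)$, where $X_\lambda$ collects the summands with parameter $\lambda$. If $\lambda\notin{\mathbb P}^1(\F_2)$ then $\dim X_\lambda\le x/2$, by Galois conjugation. Otherwise $V_{1,\lambda}$ is the permutation module on $D/\langle h\rangle$ for some involution $h$. Filtering $Y_\lambda$ by copies of it gives $\xi(X_\lambda,Y_\lambda)\le\tau_h(X)\dim Y_\lambda$. So $\xi(X_e,Y_e)\le y\max\{x/2,\,x-2\varphi_{\min}(X)\}$, and the result follows. \done

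Choose constants $\delta\gg\varepsilon\gg\zeta>0$, each sufficiently small in terms of the previous ones. Call a set of subgroups $N$ {\sl negligible\/} if it has at most $2^{(\chi/2-\eta)L^2}$ members, for some $\eta>0$ and all large $L$. We must show that the set of all $N$ is negligible.

Since $\kappa<1/12\le\chi/2$, Proposition~\ref{count} shows that outside a negligible set
\begin{itemize}
\item[(D)] $s\ge(1-\delta)L$, and if $m$ is finite then each $m$-th root of $1$ has multiplicity $L/m+O(\delta L)$ as an eigenvalue of $bc$ on $T$.
\end{itemize}
Outside a further negligible set,
\begin{itemize}
\item[(E)] every shallow section of $\Lambda/N$ has length at most $\zeta L$.
\end{itemize}
To see this, note that a longer shallow section contains a semisimple isotypic section of multiplicity at least $c_1L$, where $c_1=c_1(\varepsilon,\zeta)>0$. Apply Proposition~\ref{count} with a much smaller value of $\varepsilon$, after intersecting $N$ with the new $\Lambda$. The quotient then has at least $2^{c_1^2L^2/3}$ chief series. Choose $c_2$ small compared with $c_1^2$. If the new residues have total length greater than $c_2L$, then $s+s'+s''<(1-c_2)L$ and the first assertion of the proposition applies. Otherwise the second assertion applies, and we divide by the number of chief series.

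From now on assume (D) and (E), and take $\Pi=\Omega$. Modify the series of \S4 as follows: refine $H$ into chief factors, and in every other $2$-block merge the head with the section $X/\Phi$. The active $2$-sections $W$ then satisfy
\begin{equation}\label{thin}
\sum_W\theta(W)=O(\varepsilon L).
\end{equation}
Indeed, in a block $P$ not headed by $H$ there are $O(1/\varepsilon)$ of them, and each is a quotient of $P$, apart from the image of $[P,P]$ in $\Phi/2\Phi$. We have $\theta([P,P])=O(v/k)$ by (\ref{degree}) and Lemma~\ref{blocks}(ii), so Lemma~\ref{blocks}(i) applies. Also $H$ has $O(L/k)$ chief factors, and its tail is covered by (E). Let $T_M$ be the direct sum of the modified active $2$-sections of $\Lambda/M$. It is a quotient of $T_N$, and $\theta(T_M)=O(\varepsilon L)$.

\medskip

We count along a second series, built upwards from $N$ in the dual way. Whenever the current quotient of $\Lambda$ has small minimal normal $2$-subgroups, factor out their product; consecutive steps of this kind form a run. Otherwise factor out a single minimal normal subgroup.

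A run directly above a non-abelian or odd factor $W$ embeds in ${\rm Out}\,W$, since otherwise there would have been a small minimal normal $2$-subgroup. Being a $2$-group, it has length $O(\|W\|)$. By (D), all such factors and runs have total length $O(\delta L)$, so they cost $O(\delta L^2)$.

Cut the other runs into pieces of at most $k$ layers, so that the layers just above the cuts have total length at most $L/k$. If a run lies directly above a large $2$-factor $V'$, join $V'$ to its first piece (possibly empty). The resulting group $Y$ contains no small minimal normal subgroup. Its commutator and squaring maps therefore vanish, so it is a module with socle $V'$.

Split each remaining piece $P$ into the sections $P[2^{i+1}]/P[2^i]$ for $0\le i<1/\varepsilon$, where $P[j]$ denotes $j$-torsion, and a residue of rank at most $\varepsilon\|P\|$. The residues cost $O(\varepsilon L^2)$ in all. Call the other factors, including those with socle $V'$, {\sl principal}. Since $P[2^{i+1}]/P[2^i]$ embeds in $P$, the principal factors satisfy
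\begin{equation}\label{cothin}
\sum_Y\theta(Y^*)=O(\varepsilon^2L).
\end{equation}
By (C2) and (E), choosing their isomorphism types costs $O(\varepsilon L^2)$.

\begin{lem}\label{coarse}
Let $e(X,Y)=\dim Z^1(\Omega,\Hom(X,Y))-xy$. For each principal factor $Y=M/M'$ we have
\[\dim F(M,Y)\le e(T_M,Y)+O\bigl(\delta Ly+\varepsilon^{-1}L\,\theta(Y^*)\bigr).\]
\end{lem}

\pf Descend the modified series for $\Lambda/M$. Let $W=B/A$ be a section, and put $\bar Y=Y^A/Y^B$. If $\bar Y\ne0$ then $Y$ has a large socle $V'$, and $Y/V'$ is shallow. In that case, if $W$ is not a $2$-group then it acts non-trivially on $V'$, so $Y^B=0$ and Lemma~\ref{crude}(iii) applies. If $W$ is a $2$-group then it acts on $Y^A$ through $\Hom(Y^A/V',V')$. So tails act trivially, and a head which acts non-trivially has dimension $O_\varepsilon(y)$.

By Lemma~\ref{crude} and (D), the sections other than active $2$-sections therefore contribute $O(\delta Ly)$. By (E), the active $2$-sections satisfy $\sum_Ww\dim\bar Y=O_\varepsilon(\zeta Ly)$.

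Let $W$ be an active $2$-section, with shallow part $X$ and head $V=W/X$, either of which may be zero. Consider the pairs $(\phi,\psi)$, where $\phi\in F(A,Y^A)$ and $\psi\in F(B,\bar Y)$ extends the reduction of $\phi$. By Lemma~\ref{crude}(i), the $\phi$ which occur form a subspace of codimension $O(w\dim\bar Y)$. Each pair defines a central extension of $W$ by $Y^B$, namely
\[K=\{(t,g)\in Y^A\rtimes B\mid\bar t=\psi(g)\}\,/\,\{(\phi(g),g)\mid g\in A\},\]
whose class depends linearly on the pair. Let $\beta$ and $q$ be its commutator and squaring maps. An element $g\in B$ acts on $K$ by adding
\begin{equation}\label{action}
\beta(g,g')+(1-g')\psi(g)
\end{equation}
to the elements above $g'\in W$. We impose three conditions in turn.

First, we require $\beta(W,X)=0$. A lift $\tilde t$ of $t\in X$ gives a cocycle $g\mapsto[g,\tilde t]$ from $\Lambda$ to $Y$. By (\ref{action}) it vanishes on $A$ and equals $\beta(\,\cdot\,,t)$ on $B$. The spaces $Z^1(\Lambda/A,Y^A)/Z^1(\Lambda/B,Y^B)$ have total dimension at most $\dim Z^1(\Lambda,Y)=O_\varepsilon(y)$. So by (E) the codimensions add up to $O_\varepsilon(\zeta Ly)$.

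Second, we require $q|_X=0$. This has codimension at most $\hom_\Omega(X,Y)\le x\,\theta(Y^*)$.

Now $q$ is an equivariant linear map on the symmetric tensors in $V\otimes V$. Over $\overline\F_2$ write $V=\bigoplus V_i$, with $v/e$ absolutely irreducible summands of dimension $e$. Third, we require $q$ to vanish on the symmetric tensors in each $V_i\otimes V_i$. These form an extension of a Frobenius twist of $V_i$ by $\bigwedge^2V_i$, so the codimension is at most
\[\frac ve\min\{2y,\,e^2\theta(Y^*)\}\le v\bigl(2\varepsilon y+\varepsilon^{-1}\theta(Y^*)\bigr).\]

The remaining maps $q$ have the form $q(t)=q'(t,t)$, where $q'$ is bilinear and equivariant and can be chosen to depend linearly on $q$. Subtract from $K$ the extension with cocycle $q'$ and componentwise action of $\Omega$. This gives a linear map from our pairs to $\Ext^1_{\F_2\Omega}(W,Y^B)$.

On the kernel of this map $B$ acts trivially on $K$, so (\ref{action}) shows that $\psi$ vanishes on $A$. If $\psi=0$ then $\beta=0$, so $q$ is linear. If also $q=0$ then $K$ splits, and $\phi$ extends to $B$. Thus the kernel has dimension at most $\dim F(B,Y)+O(\theta(W)y)$. Finally $\dim\Ext^1_{\F_2\Omega}(W,Y^B)\le e(W,Y)+O(\theta(W)y)$. Now sum over $W$, using (\ref{thin}). \done

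By (\ref{cothin}) the errors in this lemma add up to $O(\delta L^2)$. By (\ref{thin}) and (\ref{cothin}), so do errors of size $O(\theta(X)y+x\,\theta(Y^*))$, where $X=T_M$. We write $\lesssim$ for an inequality up to errors of these kinds.

\medskip\noindent{\sl Proof of Proposition~\ref{upper}(ii).}

\smallskip\noindent{\bf Case 1.} Suppose that $m$ is odd. Let $x_\lambda$ and $y_\lambda$ be the multiplicities of the eigenvalue $\lambda$ of $bc$ on $X$ and $Y$. The linear forms on $X$ fixed by $D$, and those fixed by $\langle b,c\rangle$, are two subspaces of those fixed by $b$. They meet in dimension at most $\theta(X)$, and the second has codimension $(x-x_1)/2$. Hence $\omega(X)\le x-2x_1+4\theta(X)$, and similarly for $Y^*$. By (\ref{dihedral}) and Lemma~\ref{klein},
\[e(X,Y)\lesssim\frac14xy+\frac14(x-2x_1)(y-2y_1)-\frac12\sum_\lambda x_\lambda y_\lambda=\frac12\sum x_\lambda y_{\lambda'},\]
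where the last sum is over distinct $\lambda,\lambda'\ne1$. Summing over the steps and using (D), the total cost is at most
\[\frac{(m-1)(m-2)}{4m^2}L^2+O(\delta L^2)=\Bigl(1-\frac1m\Bigr)\frac\chi2L^2+O(\delta L^2).\]
So the remaining subgroups $N$ form a negligible set.

\smallskip\noindent{\bf Case 2.} Suppose that $m=\infty$, so that $\chi/2=1/4$. Fix a small absolute constant $\delta'$, with $\delta$ small in terms of $\delta'$. First consider those $N$ with $\varphi_{\min}(T_N)\ge\delta'L$.

Comparing the linear forms fixed by $D$ with those fixed by $c$ gives
\begin{equation}\label{scott}
0\le\omega(X)\le x-2\tau_c(X)+4\theta(X),
\end{equation}
and similarly for $Y^*$. With Lemma~\ref{klein}, this yields $4\tau_c(X)\tau_c(Y)\lesssim xy-\xi(X,Y)$. Since $\Omega=D*\langle c\rangle$, we have
\[e(X,Y)=\frac14xy+\frac14\xi(X,Y)+\frac12\tau_c(X)\tau_c(Y)\lesssim\frac12xy-\frac18\bigl(xy-\xi(X,Y)\bigr).\]
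Adding at most $\theta(X)$ and $\theta(Y^*)$ free summands to $X$ and $Y$ secures the hypotheses of the second part of Lemma~\ref{klein}. So for an absolute constant $c_0\in(0,1)$,
\begin{equation}\label{deficit}
e(X,Y)\lesssim\frac12xy-c_0\,\varphi_{\min}(X)\,y.
\end{equation}
The right-hand side is non-negative, so with $y=\|Y\|$ it may also be used for the factors which are not principal.

The terms $xy/2$ add up to at most $\frac14(L^2-\sum y^2)$. If some step has length greater than $\delta'L/4$, this saves $\delta'^2L^2/64$. Otherwise the steps with $\|M/N\|\le\delta'L/2$ have total length at least $\delta'L/4$. They satisfy $\varphi_{\min}(T_M)\ge\delta'L/2$, so (\ref{deficit}) saves $c_0\delta'^2L^2/8$. These subgroups $N$ therefore form a negligible set.

\smallskip\noindent{\bf Case 3.} Suppose that $m=\infty$, and that $\varphi_h(T_N)<\delta'L$ for some involution $h\in D$. Let $D=\langle h,h'\rangle$. For every module $X$ we have $\hom_D(X,\F_2)\ge x-\varphi_h(X)-\varphi_{h'}(X)$, so (\ref{scott}) gives
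\[\tau_{h'}(X)+\tau_c(X)\le2\varphi_h(X)+2\theta(X).\]
Apply this to the modified sections and to their heads. For the shallow part of a section, use the fact that $\tau$ of a submodule is at most the sum of its values on the module and on the quotient. Now return to the series of \S4, with $H$ refined into chief factors. Its active $2$-factors $Y_j$ satisfy
\[\sum_j\bigl(\varphi_h(Y_j)+\tau_{h'}(Y_j)+\tau_c(Y_j)\bigr)=O(\delta'L).\]

Count along this series, using Lemma~\ref{fine} with ${\mathcal I}=\{h\}$, and the notation $s_j$, $R_j$, $\varphi$, $r$ of \S6. By (D) and (E), we may ignore all other costs and errors, since they add up to $O(\delta'L^2)$. Up to such errors, $\sigma_{h'}$ and $\sigma_c$ each range over a space of dimension $wy/2$, and together they cancel the term $-wy$ in $e(W,Y)$. What remains is $\sigma_h$, which lies in $\Hom_D(W,Y)$ when $\sigma_{h'}=0$. This leads to two estimates for the cost of $Y=Y_j$.

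Take first $Y_h^1=0$. Modulo $(h-1)Y$, the map $\sigma_h$ is an $\langle h'\rangle$-homomorphism on $W/B_h(W)$. Since $Y$ is almost free over $\langle h'\rangle$, Lemma~\ref{rank}(i) bounds the cost by $(s_j-R_j)y/2$. If instead we choose $Y_h^0$ to represent the subspace in Lemma~\ref{rank}(ii), then as in \S6 the cost is at most $(\varphi+r)L+R_jy$.

The terms $s_jy/2$ add up to at most $\frac14(L^2-\sum y^2)$, so we may assume that every $y\le L/100$. Let $i$ be the first index with $s_i\ge L/2$. If $R_i\ge L/100$, the first estimate saves at least $L^2/500$ on the steps $j\ge i$. If $R_i<L/100$, then by Lemma~\ref{rank}(ii) the second estimate gives a total of at most $L^2/50$ for the steps $j<i$. This replaces terms $s_jy/2$ whose sum is at least $3L^2/50$. Either saving exceeds the errors if $\delta'$ is small, so these subgroups $N$ also form a negligible set. \done

\section{Reflexible maps of type $\{4,n\}$}

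Since $\Delta^*$ has half the covolume of $\Delta$, one might expect the exponent $\mu/4$ for reflexible hypermaps. For two families of types it is at least twice as large.

\begin{thm}
For each hyperbolic type $(2,4,n)$ or $(4,4,n)$ we have $\nu_r(g)\ge g^{(\mu/2-o(1))\log g}$.
\end{thm}

\pf The normal closure $\Lambda^*$ of $b$ in $\Delta^*$ has dihedral quotient $Q$ of order $2n$. It is the reflection group of a right-angled $r$-gon, where $r=n$ or $2n$ respectively. Its even subgroup is
\[\Lambda=\langle z_1,\ldots,z_r\mid z_i^2=z_1\cdots z_r=1\rangle,\]
with $\Delta/\Lambda\cong Q$ and $|Q|\mu=(r-4)/2$.

Let $J$ be the augmentation ideal of $\F_2\Lambda$, and let $t_j=\dim\F_2\Lambda/J^j$. Let $t_{ij}$ be the codimension of $J^j+\F_2\Lambda(1+z_i)$. Since $(1+z_i)^2=0$, we have $t_j\le t_{ij}+t_{i,j-1}$. By the Fox calculus, $J$ is the quotient of $\bigoplus_i\F_2\Lambda/\F_2\Lambda(1+z_i)$ by one relation, so $t_{j+1}-1\ge\sum_it_{ij}-t_j$. Adding two consecutive inequalities gives $t_{j+1}\ge(r-2)t_j-t_{j-1}$. Hence $t_{j+1}\ge\rho t_j$, where $\rho>1$ satisfies $\rho+\rho^{-1}=r-2$.

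Make $\F_2\Delta$ a $\Delta^*$-module, with $\Delta$ acting by left multiplication and $b$ by conjugation, and put $I=J\,\F_2\Delta$. The abelianisation of $\Lambda$ embeds in that of $\Lambda^*$, so $b$ acts trivially on $J/J^2$. It also centralises $\Delta/\Lambda$. It therefore acts trivially on $I^j/I^{j+1}$, which is a free $\F_2Q$-module of rank at least $(\rho-1)t_j$. Thus every $\Delta$-submodule of $(I^j/I^{j+1})^d$ is invariant under $\Delta^*$.

Fix $j$, and let $d\to\infty$. Put $f=\lfloor dt_j(\rho-1)/(\rho+1)\rfloor$. Taking graphs of homomorphisms gives at least $2^{|Q|f((\rho-1)dt_j-f)}$ submodules of $(I^j/I^{j+1})^d$ with free quotient of rank $f$. The corresponding quotients of $(\F_2\Delta/I^{j+1})^d$ have dimension $x=|Q|(dt_j+f)$, and the logarithm of their number is at least
\[\Bigl(\frac{(\rho-1)^2}{4\rho|Q|}+o(1)\Bigr)x^2=\Bigl(\frac\mu2+o(1)\Bigr)x^2.\]
Each has $d\le x/t_j$ generators, so each isomorphism class arises at most $2^{dx}$ times. Apply Lemma~\ref{realise} to $\Delta^*$, using a normal orientable surface group which acts trivially on $\F_2\Delta/I^{j+1}$. This gives $2^{(\mu/2-O(1/t_j))x^2}$ reflexible hypermaps of genus at most $2^{(1+O(1/t_j))x}$. Now let $j\to\infty$. \done

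\noindent{\bf Comment.} For these types the reflexible hypermaps alone attain the lower bound of Proposition~\ref{lower}. It remains open whether $\nu_r(g)/\nu_c(g)\to0$ for them.

\end{document}
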